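\documentclass[preprint,amsmath,amssymb,nofootinbib]{revtex4}

\newcommand{\be}{\begin{eqnarray}}
\newcommand{\ee}{\end{eqnarray}}
\newcommand{\nn}{\nonumber}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\def\ket#1{|#1\rangle}
\def\bra#1{\langle #1 |}
\def\ep#1{\langle #1 \rangle}

\begin{document}

\title{The thermal crossover of boundary effects in integrable and non-integrable Ising rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An anti-ferromagnetic Ising ring with an odd number of sites $N$ always holds a kink, and its spin correlations at low temperature differ from those of an open chain. We determine this difference at all separations $n$, with error bounds that remain uniform as the temperature $T$ goes to zero. The staggered correlation of the frustrated ring is proportional to $\sinh[(N-2n)/2\xi]/\sinh(N/2\xi)$, where $\xi$ is the thermal correlation length. We prove this in the whole ordered phase of the transverse field Ising model. We also prove it for the Ising chain with any sufficiently weak, translation invariant, finite-range interaction that respects the spin-flip symmetry, where no exact solution is available. It follows that ring frustration has a sharp threshold at $T=\Delta/\ln N$, with $\Delta$ the kink gap. Near the same temperature an unfrustrated ring also shows a boundary effect of order one.
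\end{abstract}

\maketitle

\section{introduction}
\label{sec:intro}

The transverse field Ising model (TFIM) is the simplest quantum magnet with a broken discrete symmetry. In one dimension it is solved by the Jordan-Wigner transformation \cite{Lieb,Katsura,Pfeuty}, and the thermal correlations of the infinite chain have long been known \cite{BM,Sachdev}. In the ordered phase they decay over a length $\xi$ that grows exponentially at low temperature, which can be understood in terms of a dilute gas of kinks \cite{SY}.

On a ring the parity of the kink number is fixed. For anti-ferromagnetic (AFM) coupling and odd $N$ it is odd, a situation known as ring frustration. The ground state correlation at separation $n$ then acquires a factor $1-2n/N$, as conjectured in Ref.~\cite{CPV} and derived in Ref.~\cite{DLC}. The same factor appears in each of the $2N$ lowest states \cite{DZL}. Later work has dealt with critical rings \cite{LH} and with the local order of frustrated ground states \cite{MGF}.

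Less is known at finite temperature, where states with many kinks contribute. He and Guo \cite{HG} computed the partition function and the fermion two-point function with the parity constraint, and concluded from numerical evaluations that closed and open chains differ most for the odd AFM ring at low $T$. Their determinant for the spin correlation uses Wick's theorem in a state that is not Gaussian, and we will see that this can cause an error of order one. Exact parity-resolved thermodynamics and counting statistics were given in Ref.~\cite{BGC}, and exact form factor series exist for the classical Ising model on finite lattices \cite{Bugrij}. All of these finite-temperature results depend on free fermions.

Here we obtain the spin correlation of the ring in closed form, with a proof that covers all temperatures from zero to well above the point where the boundary effect disappears. We then prove the same formula for non-integrable chains. Its shape is that of the classical Ising ring, and it is what one would guess by keeping two eigenvalues of a transfer matrix, as in the theory of long classical cylinders \cite{PF,BI}. For a frustrated ring, however, these two terms cancel down to a relative size $N/\xi$, which vanishes as $T\to0$. An absolute bound on the neglected terms is then useless. Our main task is to control them relative to $N/\xi$.

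Section \ref{sec:ring} defines the model, states the formula and reduces it to two estimates on string operators. These are proved for the TFIM in section \ref{sec:spin}, and the open TFIM is treated in section \ref{sec:open}. Sections \ref{sec:cluster} and \ref{sec:band} deal with non-integrable chains. The consequences are discussed in section \ref{sec:res}.

\section{Ising chain with periodic boundary condition}
\label{sec:ring}

We consider
\be
H=-h\sum_{j=1}^N S^z_j-J\sum_{j=1}^N S^x_jS^x_{j+1}+\sum_{j=1}^N V_j ,
\ee
with $S^a=\sigma^a/2$, $S^a_{N+1}=S^a_1$ and $h\ge0$. The $V_j$ are the translates of a Hermitian operator that acts on $R$ consecutive sites and commutes with $P=\prod_j\sigma^z_j$. We set $|J|=2$, so that a classical kink costs unit energy and the TFIM is critical at $h=1$. Two cases will be treated.

{\it Case I.} $V_j=0$, while $h<1$ and a maximal temperature $T_0<\infty$ are arbitrary. Constants may depend on $h$ and $T_0$.

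{\it Case II.} $V_j$ is arbitrary with $h/2+\|V_j\|\le\epsilon$. Here $\epsilon>0$, $T_0>0$ and all other constants depend only on $R$.

Constants never depend on $N$, $n$ or $T=1/\beta$. The letter $c$ denotes a positive constant that may change from line to line.

The bond operators $K_j=\mbox{sgn}(J)\,\sigma^x_j\sigma^x_{j+1}=1-2\nu_j$ define the kink numbers $\nu_j$. They obey $\prod_jK_j=\tau$ with $\tau=(\mbox{sgn}J)^N$, and the ring is frustrated when $\tau=-1$. We study
\be
\cC(n)=\ep{K_1\cdots K_n}=4\,(\mbox{sgn}J)^n\ep{S^x_iS^x_{i+n}} .
\ee
The open chain is obtained by deleting the terms that cross the bond $(N,1)$. We write $\cC_{op}(n)$ for its correlation with the pair of spins centered in the chain, and $\cC_\infty(n)$ for the limit of $\cC_{op}(n)$ as $N\to\infty$.

We will prove the following in both cases. There are $\xi(T)>0$ and $A(T)$, with $1/\xi$ and $|\ln A|$ bounded, and a constant $N_0$, such that for all $N\ge N_0$, $0<T\le T_0$ and $1\le n\le N/2$,
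\be
\cC_\infty(n)&=&A\,e^{-n/\xi}\,\big[1+O(e^{-cn})\big],\label{inf}\\
\cC_{op}(n)&=&\cC_\infty(n)\,\big[1+O(e^{-cN})\big],\label{op}\\
\cC(n)&=&\cC_\infty(n)\left[\frac{1+\tau e^{-(N-2n)/\xi}}{1+\tau e^{-N/\xi}}+O(\cE)\right],\label{main}
\ee
where
\be
\cE=\frac{e^{-cn}}{N}\quad\mbox{in case I},\qquad
\cE=\frac{e^{-c\sqrt n}}{\sqrt N}\quad\mbox{in case II}.
\ee
Equation (\ref{main}) is the main result. In case I, Eq.~(\ref{inf}) is the known behavior of the infinite chain \cite{BM,Sachdev}.

We begin with the Kramers-Wannier transformation. The sector $P=p$ has the basis $(\ket{\sigma}+p\ket{-\sigma})/\sqrt2$, where $\sigma$ is a configuration of the $\sigma^x_j$ with $\sigma_1^x=1$. Such a vector is labeled by its kinks. In terms of Pauli matrices $\mu^a_j$ on the bonds,
\be
K_j=\mu^z_j,\qquad \sigma^z_j=\mu^x_{j-1}\mu^x_j\quad(j\ne1),\qquad \sigma^z_1=p\,\mu^x_N\mu^x_1 .\label{KW}
\ee
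Each $V_j$ is a polynomial in the $K_i$ and $\sigma^z_i$ of its support. It becomes an operator on $r=R+1$ consecutive bonds, of no larger norm, that conserves the kink parity. This defines a Hamiltonian $H_p$ on all $2^N$ kink configurations, of which the physical ones have $\prod_jK_j=\tau$. Conjugation by $K_1\cdots K_j$ moves the sign $p$ from site $1$ to site $j+1$. Hence the unconstrained average
\be
W_p(n)=\frac{\Tr K_{i+1}\cdots K_{i+n}\,e^{-\beta H_p}}{\Tr e^{-\beta H_p}}
\ee
does not depend on $i$. Inserting the projector $(1+\tau\prod_jK_j)/2$ gives the exact formula
\be
\cC(n)=\sum_{p=\pm}\pi_p\,\frac{W_p(n)+\tau W_p(N-n)}{1+\tau W_p(N)},\label{sum}
\ee
where $\pi_p$ is the thermal probability that $P=p$. Since this is a convex combination, it is enough to prove Eq.~(\ref{main}) for each $p$.

For $x>0$ let
\be
F(x)=\frac{1+\tau e^{-(N-2n)x}}{1+\tau e^{-Nx}}=1+\tau\,\frac{e^{2nx}-1}{e^{Nx}+\tau}.
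\ee
For $\tau=-1$ the last fraction equals $\int_0^{2n}e^{sx}ds/\int_0^Ne^{sx}ds$. From this form, and directly for $\tau=1$, one finds
\be
|F(x)-1|\le 2n/N,\qquad |F'(x)|\le 2N .\label{Fb}
\ee

Now suppose that for some bounded $x>0$,
\be
\ln\frac{W_p(N-n)}{W_p(n)}=-(N-2n)x+\delta_1,\qquad \ln W_p(N)=-Nx+\delta_2,\label{hyp}
\ee
where $|\delta_{1,2}|\le\zeta x$, with $\zeta x$ bounded and $\zeta\le N/2$. Then
\be
\frac{W_p(n)+\tau W_p(N-n)}{1+\tau W_p(N)}=W_p(n)\Big[F(x)+O(\zeta n/N)\Big].\label{red}
\ee
To see this, note that the denominator is at least $1-e^{-Nx/2}\ge(1-e^{-Nx})/2$. Setting $\delta_{1,2}=0$ therefore changes the bracket by at most a constant times $\zeta x\,e^{-(N-2n)x}/(1-e^{-Nx})$. For $n\le N/4$ this is at most $\zeta x/[2\sinh(Nx/2)]\le\zeta/N$. For $n>N/4$ it is at most $\zeta(x+1/N)=O(\zeta n/N)$.

Thus we need Eq.~(\ref{hyp}) with errors that are small compared with $x$, even though $x$ vanishes exponentially as $T\to0$.

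\section{Spin correlations of the TFIM}
\label{sec:spin}

In case I we introduce the Majorana operators $a_j=\mu^x_j\prod_{i<j}K_i$ and $b_j=\mu^y_j\prod_{i<j}K_i$, so that $K_j=-ia_jb_j$. On the physical subspace,
\be
H_p=\frac i2\sum_{j=1}^N(a_j-h\,a_{j+1})\,b_j\equiv\frac i2\sum_{l,j}D_{lj}\,a_lb_j,\qquad a_{N+1}=-p\tau\,a_1 .
\ee
Equation (\ref{sum}) involves only this subspace, so we may define $W_p$ with this quadratic Hamiltonian. Wick's theorem is valid for the unconstrained trace. The singular value decomposition of $D$ gives $\ep{a_la_j}=\ep{b_lb_j}=\delta_{lj}$ and $\ep{-ia_lb_j}=G_{lj}$, with
\be
G=D\,f(D^tD),\qquad f(y)=y^{-1/2}\tanh(\sqrt y/2T).\label{G}
\ee
Therefore $W_p(n)=\det G_n$, where the subscript denotes the leading $n\times n$ block.

Let $\Lambda$ be the set of $N$ momenta with $e^{ikN}=-p\tau$, and define
\be
E_k=|1-he^{ik}|,\qquad u(k)=\frac{1-he^{ik}}{E_k},\qquad g(k)=\ln\coth\frac{E_k}{2T}>0 .
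\ee
It is useful to embed $G=G^{(1)}$ in the family of real matrices
\be
G^{(z)}_{lj}=\frac1N\sum_{k\in\Lambda}\phi_z(k)\,e^{-i(l-j)k},\qquad \phi_z=u\,e^{-zg},\qquad -1\le z\le1 .
\ee
The set $\Lambda$ is symmetric, $u(-k)=1/u(k)$ and $u(0)=u(\pi)=1$. Hence $G^{-1}$ is the transpose of $G^{(-1)}$, and
\be
W_p(N)=e^{-N\bar g},\qquad \bar g=\frac1N\sum_{k\in\Lambda}g(k).\label{WN}
\ee
Jacobi's identity for complementary minors now gives
\be
\frac{W_p(N-n)}{W_p(n)}=e^{-N\bar g}\,\frac{\det G^{(-1)}_n}{\det G^{(1)}_n}.\label{jac}
\ee

Two properties hold uniformly in $z$ and $T\le T_0$. First, fix $\kappa>0$ with $he^\kappa<1$. In the strip $|\mathrm{Im}\,k|\le\kappa$ the function $E_k=(1-he^{ik})^{1/2}(1-he^{-ik})^{1/2}$ is analytic with $\mathrm{Re}\,E_k\ge c$. So $g=2\,\mathrm{artanh}(e^{-E_k/T})$ and $\ln\phi_z$ are analytic and bounded there. Second, $\mathrm{Re}\,\phi_z\ge c$ for real $k$.

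Let $\sT_n(\phi)$ be the $n\times n$ Toeplitz matrix with entries $\int\frac{dk}{2\pi}\phi(k)e^{-i(l-j)k}$. By the second property, $G_n^{(z)}$ and $\sT_n(\phi_z)$ have symmetric parts bounded below by $c$. Their determinants are therefore positive and their inverses are bounded. By the first property and Poisson summation,
\be
\|G^{(z)}_n-\sT_n(\phi_z)\|=O(e^{-cN}),\qquad n\le N/2 .\label{alias}
\ee
In particular $W_p(n)=\det\sT_n(\phi_1)\,[1+O(e^{-cN})]$. The next section shows that this determinant is $\cC_\infty(n)$.

We use the strong Szeg\H o theorem in the following form. If $\psi=\sum_j\psi_je^{ijk}$ is analytic and bounded in the strip, then
\be
\det\sT_n(e^\psi)=\exp\Big(n\psi_0+\sum_{j\ge1}j\,\psi_j\psi_{-j}\Big)\Big[1+O(e^{-3\kappa n/2})\Big],\label{sz}
\ee
with a constant that depends only on $\kappa$ and the bound on $\psi$. This follows from the Geronimo-Case-Borodin-Okounkov identity \cite{GCBO}. That identity writes the bracket as $\det(1-\mathsf H_1\mathsf H_2)$, where the Hankel matrices $\mathsf H_{1,2}$ contain Fourier coefficients of order larger than $n$ of $\exp[\pm\sum_j\mathrm{sgn}(j)\psi_je^{ijk}]$. Each has Hilbert-Schmidt norm $O(e^{-3\kappa n/4})$.

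The Fourier coefficients of $\ln u$ are $\mp h^j/2j$ at order $\pm j$. So Eq.~(\ref{sz}) gives Eq.~(\ref{inf}) with
\be
\frac1\xi=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\ln\coth\frac{E_k}{2T},\qquad
A=(1-h^2)^{1/4}\exp\sum_{j\ge1}j\,g_j^2,\label{xiA}
\ee
where $g_j$ are the Fourier coefficients of $g$.

Applying Eq.~(\ref{sz}) directly to Eq.~(\ref{jac}) would give an error $e^{-cn}$, which far exceeds $\bar g$ at low $T$. Instead we differentiate in $z$. With $\mathsf e_k$ the $n\times n$ matrix of entries $e^{-i(l-j)k}$,
\be
\partial_z\ln\det G_n^{(z)}=-\frac1N\sum_{k\in\Lambda}g(k)\,\phi_z(k)\,\mathrm{tr}\big[(G_n^{(z)})^{-1}\mathsf e_k\big].\label{dz}
\ee
The small positive factor $g(k)$ is now explicit. We claim that, uniformly for real $k$,
\be
\phi_z(k)\,\mathrm{tr}\big[(G_n^{(z)})^{-1}\mathsf e_k\big]=n+\chi_z(k)+O(e^{-cn}),\qquad
\chi_z(k)=\sum_j|j|\,\psi_j\,e^{ijk},\label{cd}
\ee
where $\psi=\ln\phi_z$. The leading term $n$ is the one used at zero temperature in Refs.~\cite{DLC,DZL}.

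For bounded $n$ both sides are bounded, so we may take $n$ large. For $|m|<n$, apply Eq.~(\ref{sz}) to the symbol $\phi_z(q)+\lambda e^{imq}$. Its logarithm stays analytic and bounded in the strip for complex $|\lambda|\le c\,e^{-\kappa n}$. By Cauchy's estimate, the logarithm of the bracket in Eq.~(\ref{sz}) has $\lambda$-derivative $O(e^{-\kappa n/2})$ at $\lambda=0$. Differentiating the other terms, we obtain
\be
\mathrm{tr}\big[\sT_n(\phi_z)^{-1}\sT_n(e^{imq})\big]=\int\frac{dq}{2\pi}\,e^{imq}\,\frac{n+\chi_z(q)}{\phi_z(q)}+O(e^{-\kappa n/2}).
\ee
Multiply by $e^{-imk}$ and sum over $|m|<n$. The left side becomes $\mathrm{tr}[\sT_n(\phi_z)^{-1}\mathsf e_k]$. The right side becomes a partial Fourier sum of the analytic function $(n+\chi_z)/\phi_z$, whose tail is $O(ne^{-cn})$. Together with Eq.~(\ref{alias}) this proves Eq.~(\ref{cd}).

The term $\chi_z$ drops out of the answer. The part that comes from $\ln u$ is odd in $k$, and cancels in Eq.~(\ref{dz}) because $g$ is even. The remaining part is proportional to $z$, and cancels on integration over $-1\le z\le1$. Equation (\ref{jac}) thus becomes
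\be
\ln\frac{W_p(N-n)}{W_p(n)}=-(N-2n)\,\bar g+O(\bar g\,e^{-cn}).
\ee
With Eq.~(\ref{WN}), this is Eq.~(\ref{hyp}) for $x=\bar g$ and $\zeta=O(e^{-cn})$. Finally $\bar g-1/\xi=O(e^{-cN})$ by Poisson summation, so Eq.~(\ref{Fb}) allows us to replace $F(\bar g)$ by $F(1/\xi)$ in Eq.~(\ref{red}). This gives Eq.~(\ref{main}) in case I.

\section{TFIM with open boundary condition}
\label{sec:open}

The open chain does not contain $K_N$, so we may define $K_N$ with either sign and sum over $\tau$ as well as $p$. At fixed $s=-p\tau$ this sum is an unconstrained trace. Hence $\cC_{op}(n)$ is a weighted mean over $s=\pm$ of the determinant of a central $n\times n$ block of $G^{op}$. Here $G^{op}$ is given by Eq.~(\ref{G}) with the matrix $D^{op}$ obtained from $D$ by setting $D_{NN}=0$.

This is a rank one change and $\|D^{op}\|\le1+h$, so at least $N-1$ singular values lie in $[1-h,1+h]$. The vector $v=(sh,sh^2,\dots,sh^{N-1},1)^t$ satisfies $\|D^{op}v\|=h^N$. The last singular value is therefore at most $h^N$, and its right singular vector is within $O(h^N)$ of $v/\|v\|$. This edge mode contributes $O(e^{-cN})$ to the central block.

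The function $f$ is analytic and bounded, uniformly in $T\le T_0$, in a complex neighborhood of $[(1-h)^2,(1+h)^2]$. By the Bernstein-Walsh theorem \cite{Walsh}, some polynomial $q$ of degree at most $N/20$ is within $O(e^{-cN})$ of $f$ on this interval and of zero on $[0,(1-h)^2/2]$. Up to $O(e^{-cN})$, the central blocks of $G$ and $G^{op}$ are then those of $Dq(D^tD)$ and of the same polynomial in $D^{op}$. These two blocks are identical, because $D$ couples only neighbors and the missing bond is about $N/4$ or more sites away. Since $G_n^{-1}$ is bounded, $\cC_{op}(n)=\det\sT_n(\phi_1)[1+O(e^{-cN})]$. This proves Eq.~(\ref{op}) and completes case I.

\section{Spin correlations of non-integrable chains}
\label{sec:cluster}

In case II we absorb the field into $V_j$ and drop a constant, so that $H_p=\sum_j\nu_j+\sum_jV_j$ with $\|V_j\|\le\epsilon$. We use a space-time expansion of the type introduced by Kennedy and Tasaki \cite{KT}. Fix $\delta=1/64$ and $t_0=12/\delta$. Write $\beta=Mt$ with $t_0\le t\le2t_0$ and an integer $M$, which is large if $T_0$ is small. We choose $\epsilon$ so that $e^{2t_0\epsilon}-1\le e^{-2t_0r}$ and $2r\epsilon\le\delta$.

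Expand $e^{-tH_p}$ in its Dyson series, and let $L_B$ collect the terms in which exactly the $V_j$ with $j\in B$ occur. Let $\bar B$ be the union of their supports. Outside $\bar B$ the operator $L_B$ acts as $\prod_j e^{-t\nu_j}$. On $\bar B$ it factorizes over connected components, conserves the kink parity of each, and has norm at most $(e^{t\epsilon}-1)^{|B|}\le e^{-t|\bar B|}$. For a set $I$ of bonds,
\be
\Tr\Big[e^{-\beta H_p}\prod_{j\in I}K_j\Big]=\sum_{\{B_m,\eta_m\}}(-1)^{|\eta_0\cap I|}\prod_{m=0}^{M-1}\bra{\eta_{m+1}}L_{B_m}\ket{\eta_m},\label{path}
\ee
where $\eta_m$ is the set of kinks at time $mt$ and $\eta_M=\eta_0$.

Call the cell $(j,m)$ of the $N\times M$ torus active if $j\in\bar B_m\cup\eta_m$. A kink $j\in\eta_{m+1}$ makes both $(j,m)$ and $(j,m+1)$ active. So every term factorizes over the connected components $\Gamma$ of the active set, and Eq.~(\ref{path}) is a gas of non-touching polymers. Each active cell costs a factor of at most $e^{-t}$, and a given $\Gamma$ arises in at most $4^{|\Gamma|}$ ways. The polymer weights therefore satisfy $|w_I(\Gamma)|\le(4e^{-t})^{|\Gamma|}$.

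At most $16^k$ connected sets of $k$ cells contain a given cell. Hence the Koteck\'y-Preiss condition, $\sum_{\Gamma'}|w_I(\Gamma')|e^{(1+\gamma)|\Gamma'|}\le|\Gamma|$ with the sum over $\Gamma'$ touching or overlapping $\Gamma$, holds for $\gamma=t-7$. Their theorem \cite{KP} gives
\be
\ln\Tr\Big[e^{-\beta H_p}\prod_{j\in I}K_j\Big]=\sum_Y\Phi_I(Y),\qquad|\Phi_I(Y)|\le e^{-\gamma|Y|}.\label{KP}
\ee
Here $Y$ runs over connected sets of cells, and $\Phi_I(Y)$ depends only on the weights of polymers inside $Y$. Tails of such sums will be bounded by
\be
\theta_L=\sum_{k\ge L}k^2\,16^ke^{-\gamma k}\le e^{-(t-12)L}\le e^{-(1-\delta)tL}.
\ee

We need three properties of these terms.

(a) $\Phi_I(Y)$ depends on $I$ only through the bonds that $Y$ covers in the row $m=0$. Only sets that meet this row contribute to $\ln W_p$.

(b) If $|Y|<M$, then $\Phi_I(Y)=\Phi_{I^c}(Y)$. Indeed, the kink parity of a polymer is the same in every row. A polymer inside $Y$ misses some row, so this parity is even.

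(c) If $|Y|<N/2$, the sign $p$ can be moved away from $Y$ by a diagonal conjugation, which does not change the weights. Then $\Phi_I(Y)$ is the same as on the infinite chain.

By a shape we mean a set $Y$ on the infinite chain, taken up to spatial translation. Let $d(Y)=\Phi_\emptyset(Y)-\Phi_{\mathbb Z}(Y)$. Suppose that $Y$ has width $b$ and $|Y|<n\le N/2$, and sum $\Phi_I-\Phi_\emptyset$ over its translates, with $I$ an interval of $n$ bonds. The $n-b+1$ translates inside $I$ each give $-d(Y)$. For each of the $b-1$ vertical cuts of $Y$, one translate has only its left part in $I$ and one has only its right part in $I$. The total is $-n\,d(Y)+\alpha(Y)$, where
\be
\alpha(Y)=(b-1)\,d(Y)+\sum_{\rm cuts}\big[\Phi_{\rm left}(Y)+\Phi_{\rm right}(Y)-2\Phi_\emptyset(Y)\big].
\ee
The complementary interval gives $-(N-n)\,d(Y)+\alpha(Y)$, with the same $\alpha(Y)$. We define
\be
1/\xi=\sum_{\rm shapes}d(Y),\qquad \ln A=\sum_{\rm shapes}\alpha(Y).
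\ee
These sums are bounded by (a). They are real, because reversing time conjugates the weights. By (b), $|1/\xi|\le2\theta_M$.

If $n\le|Y|<N/2$, at most $2|Y|$ translates meet $I$, and the others lie in $I^c$. The two totals above are then correct up to $O(|Y|e^{-\gamma|Y|})$. If $|Y|\ge N/2$, there are only $N\le2|Y|$ positions, and we bound the terms of the ring and of the infinite chain separately in the same way. In the ratio $W_p(N-n)/W_p(n)$ and in $W_p(N)$, sets with $|Y|<M$ drop out exactly by (b). Thus Eq.~(\ref{hyp}) holds for $x=1/\xi$ with
\be
\delta_1=O(\theta_{\max(M,n)}),\qquad\delta_2=O(\theta_{\max(M,N/2)}).\label{d12}
\ee

The open chain has the same expansion. Its $N-1$ bond variables are unconstrained, and its terms differ only near the ends, where $\sigma_1^z=p\mu^x_1$ and $\sigma^z_N=\mu^x_{N-1}$. A set that meets the central interval and feels the ends has $|Y|\ge N/5$. So $\ln\cC_\infty(n)$ is the sum of $\Phi_I-\Phi_\emptyset$ on the infinite chain, and the counting above gives
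\be
\ln\cC_\infty(n)=\ln A-n/\xi+O(\theta_n),\qquad
\ln\frac{\cC_{op}(n)}{\cC_\infty(n)},\ \ln\frac{W_p(n)}{\cC_\infty(n)}=O(e^{-cN}).\label{Winf}
\ee
This proves Eqs.~(\ref{inf}) and (\ref{op}).

The terms $d(Y)$ have no definite sign, so a lower bound on $1/\xi$ needs a separate argument. Let $Z_e$ and $Z_o$ be the traces of $e^{-\beta H_p}$ over even and odd kink numbers. The operator $\mu^x_1$ exchanges the two subspaces, and $\|\mu^x_1H_p\mu^x_1-H_p\|\le1+\delta$. Therefore
\be
-\ln W_p(N)=2\,\mathrm{artanh}(Z_o/Z_e)\ge2e^{-(1+\delta)\beta}.\label{ZoZe}
\ee
We apply this to an auxiliary ring of $6M$ bonds, for which $\delta_2=O(e^{-3(1-\delta)\beta})$ is negligible. For small $T_0$ it gives $6M/\xi\ge e^{-(1+\delta)\beta}$, and hence
\be
e^{-(1+2\delta)\beta}\le1/\xi\le2e^{-(1-\delta)\beta}.\label{xib}
\ee

Now let
\be
\beta_1=8(n+\ln N).
\ee
Since $\max(\beta,t_0n)\ge(1-\delta)\beta+\delta t_0n$, we have for $\beta\le\beta_1$
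\be
\xi\,\theta_{\max(M,n)}\le\exp\big[4\delta\beta-(1-\delta)\delta t_0n\big]\le\sqrt N\,e^{-n}.
\ee
So Eq.~(\ref{red}) applies with $\zeta=O(\sqrt Ne^{-n})$, and Eq.~(\ref{main}) follows for $\beta\le\beta_1$. If $\beta>\beta_1$ and $\tau=1$, the denominator in Eq.~(\ref{sum}) is at least one and $\delta_{1,2}=O(\theta_M)=O(e^{-n}/N)$, so Eq.~(\ref{main}) follows again. Only the frustrated ring with $\beta>\beta_1$ remains.

\section{Frustrated ring at the lowest temperatures}
\label{sec:band}

Let $J<0$ and $N$ be odd. We will show that neither $\cC(n)$ nor $\cC_\infty(n)F(1/\xi)$ changes by more than $O(\cE)$ on the range $\beta\ge\beta_1$. On this range $\cC_\infty(n)\ge c$ by Eqs.~(\ref{Winf}) and (\ref{xib}). Equation (\ref{main}) then extends from $\beta=\beta_1$ to all lower temperatures.

Take $I=\emptyset$ in Eq.~(\ref{KP}). Sets with $|Y|<M-1$ do not feel the periodicity in time, so at fixed $t$ their sum is $M$ times a partial sum of a convergent series. The limit $M\to\infty$ identifies this series as $-tE_p$, where $E_p$ is the ground state energy of $H_p$ without the constraint. Thus
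\be
\ln\Tr e^{-\beta(H_p-E_p)}=O(Ne^{-(1-\delta)\beta}).\label{Z}
\ee
For $\beta\ge\beta_1$ it follows that $W_p(n)$ is within $O(e^{-n}/N)$ of its zero temperature value. By Eq.~(\ref{Winf}), $\cC_\infty(n)$ varies by $O(\cE)$. Also $F(1/\xi)=1-2n/N+O(e^{-n}/N)$ by Eqs.~(\ref{Fb}) and (\ref{xib}). This settles the product $\cC_\infty F$.

For $\cC(n)$ we use Yarotsky's theorem \cite{Yar}. It states that $\sum_j\nu_j$ plus a finite-range perturbation with terms of small norm $\epsilon$ has a unique ground state. Moreover its excitation energies lie in the intervals $[a(1-c'\epsilon),a(1+c'\epsilon)]$, $a=1,2,\dots$, where $c'$ depends only on the range. The theorem applies to $H_p$ after the ring is folded into a chain. We take $c'\epsilon\le\delta$.

Switch on the perturbation as $sV_j$ with $0\le s\le1$. By continuity, the odd subspace of $H_p-E_p$ has $N$ levels in $[1-\delta,1+\delta]$, and all its other levels are at least $3(1-\delta)$. Furthermore $|E_+-E_-|\le\|H_+-H_-\|\le\delta$. So for every $s$ the spin ring has a lowest band of $2N$ levels, with a gap of at least one above it. By Eq.~(\ref{Z}) at $\beta/2$, the thermal weight of the higher levels relative to the band is at most
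\be
\frac{e^{-3(1-\delta)\beta/2}\,\Tr e^{-\beta(H_p-E_p)/2}}{Ne^{-(1+\delta)\beta}}=O(e^{-\beta/4}),\qquad\beta\ge8\ln N .\label{rest}
\ee
For $\beta\ge\beta_1$ we may therefore restrict the Gibbs state to the band.

Next we use quasi-adiabatic continuation \cite{HW} in the form proved in Ref.~\cite{BMNS}. Along a path of finite-range Hamiltonians with a uniformly isolated band, there is a unitary $U$ that maps the initial band onto the final one and commutes with the symmetries of the path. It obeys a Lieb-Robinson bound with almost exponential decay. In particular, if $O_j$ is the normalized partial trace of $U^\dagger\sigma^x_jU$ onto the sites $[j-\ell,j+\ell]$, then
\be
\|U^\dagger\sigma^x_jU-O_j\|=O(e^{-c_1\sqrt\ell})\label{trunc}
\ee
with a constant $c_1>0$. The $O_j$ are translates of each other, are odd under $P$, and have norm at most one. The initial band $\mathcal B$ is spanned by the $2N$ N\'eel configurations with one kink. The restricted Gibbs state is $U\rho U^\dagger$, where $\rho$ is a translation invariant density matrix on $\mathcal B$. All the temperature dependence is in $\rho$, so it remains to show that $\mathrm{tr}\,\rho\,O_0O_n$ hardly depends on $\rho$. Let $\ell_0=\lceil(4/c_1)^2\ln^2N\rceil$.

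First let $n\ge3\ell_0$ and take $\ell=\lfloor n/3\rfloor$, so that the error in Eq.~(\ref{trunc}) is $O(\cE)$. Let $\Pi_j$ project on the configurations in $\mathcal B$ whose kink touches the support of $O_j$. Two configurations in $\mathcal B$ differ either everywhere or on an arc that ends at their two kinks. Hence the matrix of $O_j$ in $\mathcal B$ has the form
\be
m\,\sigma^x_j+Q_j,\qquad Q_j=\Pi_jQ_j\Pi_j,
\ee
where $m$ is the expectation of $O_j$ in the local N\'eel state with $\sigma^x_j=1$. An arc inside the union of the supports of $O_0$ and $O_n$ lies inside one of them. So the matrix of $O_0O_n$ is
\be
m^2\sigma^x_0\sigma^x_n+m\,Q_0\,\sigma^x_n+m\,Q_n\,\sigma^x_0 .
\ee
On the range of $\Pi_0$ there is no kink between the sites $\ell+1$ and $n$. On the range of $\Pi_n$ there is none between $n+\ell+1$ and $N$. Because $N$ is odd,
\be
Q_0\,\sigma^x_n=(-1)^{n-\ell-1}\,Q_0\,\sigma^x_{\ell+1},\qquad
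Q_n\,\sigma^x_0=-(-1)^{n-\ell-1}\,Q_n\,\sigma^x_{n+\ell+1}.
\ee
The second operator is minus a translate of the first, and the two cancel in the state $\rho$. The position of the kink is uniformly distributed, which leaves
\be
(-1)^n\,\mathrm{tr}\,\rho\,O_0O_n=m^2\,(1-2n/N)
\ee
for every translation invariant $\rho$.

If instead $n<3\ell_0$, take $\ell=\ell_0$. The product $O_0O_n$ is even under $P$ and acts on $O(\ell_0)$ consecutive sites. Its matrix in $\mathcal B$ is a constant plus a bounded term supported on configurations whose kink touches these sites. Such configurations have probability $O(\ell_0/N)$. Since $\sqrt n=O(\ln N)$, this is $O(\cE)$ if the constant $c$ in $\cE$ is small enough. The proof of Eq.~(\ref{main}) in case II is complete.

The same estimates determine the growth of $\xi$. Let $\Delta_N$ be the lowest odd level of $H_+-E_+$. For $\beta\le N\le\beta^2$, Eqs.~(\ref{d12}), (\ref{ZoZe}), (\ref{Z}) and (\ref{rest}) give
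\be
\frac1\xi=\frac2N\sum_{a=1}^Ne^{-\omega_a/T}\,\big[1+O(e^{-\beta/4})\big],
\ee
where $\omega_a$ are the $N$ lowest odd levels of $H_+-E_+$. This is the dilute gas formula of Ref.~\cite{SY}, here with the exact kink energies of the interacting chain. It implies $T\ln\xi=\Delta_N+O(T\ln\beta)$. Taking $\beta=N$ shows that $\Delta_{N'}-\Delta_N=O(N^{-1}\ln N)$ for $N\le N'\le N^2$. Hence $\Delta_N$ converges at this rate to a kink gap $\Delta$, and
\be
T\ln\xi=\Delta+O\big(T\ln(1/T)\big).\label{gap}
\ee

\section{Results and discussions}
\label{sec:res}

Combining Eqs.~(\ref{inf}) and (\ref{main}), the correlation of the frustrated ring is
\be
\ep{S^x_iS^x_{i+n}}=(-1)^n\,\frac A4\,\frac{\sinh[(N-2n)/2\xi]}{\sinh(N/2\xi)}+O(e^{-cn}+\cE).
\ee
For an unfrustrated ring, $\sinh$ is replaced by $\cosh$ and $(-1)^n$ by $(\mbox{sgn}J)^n$. The interactions enter only through the two bulk quantities $A$ and $\xi$. In the TFIM they are given by Eq.~(\ref{xiA}), and the limit $T\to0$ recovers $\cC(n)\approx(1-h^2)^{1/4}(1-2n/N)$ of Refs.~\cite{CPV,DLC}. Case II shows that the linear profile, too, does not rely on integrability.

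The difference between the closed and open chains follows from Eqs.~(\ref{inf})--(\ref{main}) and (\ref{Fb}):
\be
\cC(n)-\cC_{op}(n)=\tau A\,\frac{2\sinh(n/\xi)}{e^{N/\xi}+\tau}+O(\cE).
\ee
At fixed $n$ it vanishes as $N\to\infty$, uniformly in $T$. The main term is largest at $n=\lfloor N/2\rfloor$, which gives
\be
\max_{n\le N/2}|\cC(n)-\cC_{op}(n)|=\left\{
\begin{array}{ll}
A\,e^{-N/2\xi}, & \tau=-1,\\
A\,e^{-N/2\xi}\tanh(N/2\xi),\quad & \tau=1,
\end{array}\right.\label{max}
\ee
up to $O(1/N)$ in case I and $O(1/\sqrt N)$ in case II. So along any sequence of temperatures $T\le T_0$, the boundary effect in the correlations of the frustrated ring disappears if and only if $N/\xi\to\infty$.

This condition is a sharp threshold in temperature. In case I, Eq.~(\ref{xiA}) gives Eq.~(\ref{gap}) as $T\to0$, with $\Delta=1-h$. In both cases the linear profile therefore survives when $\limsup T\ln N<\Delta$, and no boundary effect is left when $\liminf T\ln N>\Delta$. For the TFIM with $0<h<1$, Laplace's method gives $1/\xi\simeq\sqrt{2\Delta T/\pi h}\,e^{-\Delta/T}$, and the crossover takes place in the window
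\be
\Delta/T=\ln N-\tfrac12\ln\ln N+O(1).
\ee
Reference \cite{DZL} kept only the lowest band, and suggested that the profile is insensitive to temperatures well below the band width. We find that the relevant scale is set by the kink gap instead, and that it goes to zero as the ring grows.

The second line of Eq.~(\ref{max}) vanishes both for $N\ll\xi$ and for $N\gg\xi$, but not in between. With $y=e^{-N/2\xi}$ it reads $Ay(1-y^2)/(1+y^2)$, which is largest at $y^2=\sqrt5-2$. A ferromagnetic ring of any large size thus differs from the open chain by about $0.30A$ when $N\approx1.44\,\xi$. The small ferromagnetic effect reported in Ref.~\cite{HG} refers to one-site and nearest-neighbor quantities, and does not extend to long distances.

Equation (\ref{sum}) also corrects the calculation of Ref.~\cite{HG}, where the parity-averaged fermion correlator is inserted into a single determinant. The determinants must be taken before the average. The frustrated ring at $h=0$ and $T\to0$ shows the difference. There the averaged matrix is diagonal, and the single determinant gives $\cC(n)=(1-2/N)^n$ instead of $1-2n/N$. Halfway around a large ring these values are $e^{-1}$ and $0$.

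Our treatment has two limitations. The constants in case I are not uniform as $h\to1$, so the critical region is not covered. The value of $\epsilon$ in case II is very small. We expect Eq.~(\ref{main}) to hold for much stronger interactions within the ordered phase, but have not proved this.

In summary, we have found the finite-temperature spin correlation of frustrated and unfrustrated Ising rings, with error bounds that hold down to zero temperature. The result covers the whole ordered phase of the TFIM and all sufficiently weak symmetric perturbations of the Ising chain. In both cases the boundary effect is a universal function of $n/\xi$ and $N/\xi$ times the bulk amplitude, and ring frustration is lost at $T\simeq\Delta/\ln N$.

\end{document}
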